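\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\divf}{\operatorname{div}_f}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[K\"ahler--Ricci shrinkers with almost CSC]
{Rigidity of K\"ahler--Ricci Shrinkers with Almost Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^{2m},g,f,J)$ be a complete gradient K\"ahler--Ricci soliton with
$\Ric+\nabla^2f=\frac12g$. We show that for each $\delta>0$ there is an
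$\varepsilon=\varepsilon(m,\delta)>0$ with the following property. If
the scalar curvature is within $\varepsilon$ of some constant on a set
carrying a fraction $\delta$ of the weighted volume, then $M$ is
holomorphically isometric to $N^{2k}\times\C^{m-k}$ with $N$
K\"ahler--Einstein. No curvature bound, entropy bound or closeness to a
model is assumed. In particular, the scalar curvature of a nonrigid
shrinker oscillates by a definite amount, depending only on $m$, on the
unit ball about a minimum point of $f$. The dependence on the dimension
is necessary, and there is no such gap for expanding solitons.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{K\"ahler--Ricci shrinker} we mean a complete connected
K\"ahler manifold $(M^{2m},g,J)$ with a function $f$ such that
\begin{equation}\label{eq:soliton}
\Ric+\nabla^2f=\tfrac12g .
\end{equation}
The field $\nabla f$ is then real holomorphic, and
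\[
\mathrm d\nu=\frac{e^{-f}\dd v}{\int_Me^{-f}\dd v}
\]
is a well-defined probability measure. Adapting the terminology of
Petersen and Wylie \cite{PW}, we call the shrinker \emph{rigid} if it is
holomorphically isometric to $N^{2k}\times\C^{m-k}$, where $N$ is a
compact K\"ahler manifold with $\Ric_{g_N}=\frac12g_N$. In that case the
scalar curvature is $R\equiv k$.

A conjecture of Cao predicts that every complete shrinking gradient
Ricci soliton of constant scalar curvature is covered by the product of
an Einstein manifold and a Euclidean space. It is known in dimension
four by Cheng--Zhou \cite{ChengZhou}, in dimension five by Hor\'acio
\cite{Horacio}, and when the minimum set of $f$ is totally geodesic by
Li--Li--Ou--Qu--Wu--Zhou \cite{LLOQWZ}; see also
Fern\'andez-L\'opez--Garc\'ia-R\'io \cite{FG}.

The K\"ahler case was settled by Hor\'acio, Li, Ou, Wu and Zhou
\cite[Theorem~1.1]{HLOWZ}, for expanders as well as shrinkers. Their
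proof identifies $\mathcal L_{\nabla f}\Ric$ with the $J$-invariant part
of $\nabla^2R$ and then differentiates further, so it needs $R$ to be
exactly constant. Our main result shows that, for shrinkers, it is enough
that $R$ be nearly constant on a small part of the manifold.

\begin{theorem}\label{mainthm}
For every $m\geq1$ and $\delta\in(0,1]$ there is
$\varepsilon=\varepsilon(m,\delta)>0$ such that the following holds. Let
$(M^{2m},g,f,J)$ be a K\"ahler--Ricci shrinker, and suppose that
\[
\nu\bigl(\{x\in M:\ |R(x)-c|\leq\varepsilon\}\bigr)\geq\delta
\]
for some $c\in\R$. Then the shrinker is rigid: for some
$k\in\{0,\dots,m\}$,
\[
R\equiv k,\qquad M^{2m}\cong N^{2k}\times\C^{m-k}.
\]
\end{theorem}

Balls about a minimum point of $f$ have definite weighted measure, which
gives a local statement.

\begin{corollary}\label{cor:ball}
For every $m\geq1$ and $r>0$ there is $\varepsilon(m,r)>0$ such that
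every nonrigid K\"ahler--Ricci shrinker of complex dimension $m$
satisfies
\[
\sup_{B(p,r)}R-\inf_{B(p,r)}R\geq\varepsilon(m,r)
\]
at each minimum point $p$ of $f$. In particular, a K\"ahler--Ricci
shrinker with $\sup_MR-\inf_MR<\varepsilon(m,1)$ is rigid.
\end{corollary}

The closest earlier gap theorem is due to J.~Zhang
\cite[Theorem~0.7]{Zhang}: a K\"ahler--Ricci shrinker other than the
Gaussian satisfies $R\geq\varepsilon(m)$ on $B(p,1)$. This is the gap at
the value $c=0$, where the only model is flat space. For compact
K\"ahler--Ricci solitons, gap theorems were obtained by H.~Li \cite{Li}.
In the Riemannian setting, Colding--Minicozzi \cite{CM} and Li--Wang
\cite{LW} proved that round cylinders are isolated among shrinkers, and
Fang--Li \cite{FL} treat cylinders over a compact factor that is itself
isolated. In Theorem~\ref{mainthm} the constant $c$ is arbitrary and no
model is fixed. The factor $N$ may move in a family and may be close to a
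singular space.

We deduce Theorem~\ref{mainthm} from an integral criterion.

\begin{theorem}\label{thm:integral}
For every $m\geq1$ there is $\varepsilon(m)>0$ such that a
K\"ahler--Ricci shrinker of complex dimension $m$ with
\[
\inf_{c\in\R}\int_M|R-c|\dd\nu<\varepsilon(m)
\]
is rigid.
\end{theorem}

The proof uses holomorphic sections of powers of the anticanonical
bundle, together with the Fano fibration structure of Sun--Zhang
\cite{SZ}. We first show that, in each dimension, the distribution of $f$
and the eigenvalues of $\nabla^2f$ at critical points range over finite
sets (Proposition~\ref{prop:finite}). This step is close to recent work:
the uniform entropy bound that it contains is due to J.~Zhang
\cite[Theorem~0.1]{Zhang}, and boundedness theorems for Fano fibration
germs appear in \cite{Germs}. We include a direct proof of the form we
need.

The main difficulty comes next. The hypothesis says that
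$|\nabla f|^2$ is close to $f-c$ in the mean. Since the curvature is not
controlled, this gives no pointwise information on the critical set of
$f$. We recover that information in two ways. A critical point above the
minimum would produce a logarithmic pole of an explicit
quasi-plurisubharmonic function, confined to a set of very small measure,
and H\"ormander's estimate rules this out. An eigenvalue of $\nabla^2f$ in
$(0,\frac12)$ at the minimum would violate a uniform integral gradient
estimate for sections. It follows that $M$ is a vector bundle over the
minimum set of $f$, and we show that this bundle is trivial.

The constants are obtained by contradiction and are not explicit. The
method is complex analytic and does not address Cao's conjecture for
non-K\"ahler solitons.

Section~2 fixes notation and states the results we quote. Section~3
contains three estimates for anticanonical sections, and Section~4 the
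finiteness statement. Theorem~\ref{thm:integral} is proved in Section~5.
Section~6 proves Theorem~\ref{mainthm} and Corollary~\ref{cor:ball}, and
gives examples showing what cannot be improved.

\section{Preliminaries}

Let $(M^{2m},g,f,J)$ be a K\"ahler--Ricci shrinker, with $f$ normalized
by $R+|\nabla f|^2=f$. Write
\[
V=\nabla f,\qquad \xi=JV,\qquad
\divf X=\operatorname{div}X-\langle X,V\rangle,\qquad
\Delta_f=\Delta-\nabla_V .
\]
The field $\xi$ is Killing. By \cite{Chen} and the trace of
\eqref{eq:soliton},
\begin{equation}\label{eq:basic}
0\leq R\leq f,\qquad \Delta_ff=m-f .
\end{equation}
By \cite{CZ} and \cite[Lemmas~2.1 and 2.2]{HM}, $f$ is proper and
\begin{equation}\label{eq:volume}
\operatorname{Vol}\{f\leq t\}\leq C(m)(1+t)^m,\qquad
\int_Me^{-f}\dd v\leq C(m).
\end{equation}
The norm of $L^n(\nu)$ is denoted by $\|\cdot\|_n$.

Let $\omega=\frac12g(J\cdot,\cdot)$ be \emph{half} of the K\"ahler form.
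For real $u$ we have $\operatorname{tr}_\omega\ddb u=\Delta u$ and
$|\bar\partial u|_\omega^2=|\nabla u|^2$. The volume form $e^{-f}\dd v$
is a Hermitian metric on $L=K_M^{-1}$, and \eqref{eq:soliton} says that
its curvature form is $\omega$. The flow $\Phi_\tau$ of $V$ is complete
and holomorphic. By \eqref{eq:basic},
\begin{equation}\label{eq:flow}
\Phi_\tau^*\mathrm d\nu=e^{-\varphi_\tau}\mathrm d\nu,\quad
\Phi_\tau^*\omega=\omega+\ddb\varphi_\tau,\quad
\varphi_\tau=\int_0^\tau(f\circ\Phi_t-m)\dd t .
\end{equation}

\begin{theorem}[Sun--Zhang {\cite[Theorem~3.1]{SZ}}]\label{thm:SZ}
The manifold $M$ is quasi-projective, and there is a surjective
projective morphism $\pi:M\to Y$ onto a normal affine variety such that
$L$ is $\pi$-ample. The flow of $\xi$ descends to $Y$ and has a unique
fixed point $o$. The ideal of $o$ is generated by eigenfunctions of $V$
with positive eigenvalues.
\end{theorem}

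Thus $M$ is weakly pseudoconvex, and the critical set of $f$, which lies
in $\pi^{-1}(o)$, is compact. Fix $t_*\geq m+2$ above all critical
values, and let $D=\{\Phi_t(x):f(x)=t_*,\ 0\leq t\leq1\}$. This set is
compact, and the sets $\Phi_j(D)$, $j=0,1,\dots$, cover $\{f\geq t_*\}$.
So \eqref{eq:flow} gives, for $F\geq0$,
\begin{equation}\label{eq:tail}
\int_{\{f\geq t_*\}}F\dd\nu\leq\sum_{j\geq0}e^{-2j}\int_DF\circ\Phi_j\dd\nu .
\end{equation}

Since $L$ and $L-K_M$ are $\pi$-ample, the relative form
\cite[Theorem~2.2.4]{Fujino} of Koll\'ar's effective base point free
theorem gives $\ell_0=\ell_0(m)$ such that $L^{\ell_0}$ is
$\pi$-generated. As $Y$ is affine, $L^{\ell_0}$ is globally generated.

We use H\"ormander's estimate in the following form, which is
\cite[Th\'eor\`eme~5.1]{Dem82} for $(m,1)$-forms with values in
$L^{\ell+1}$.

\begin{theorem}\label{thm:L2}
Let $\ell\geq0$, let $\Theta$ be a K\"ahler form on $M$, and let $\phi$
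be a quasi-plurisubharmonic function with
$(\ell+1)\omega+\ddb\phi\geq\Theta$. If $\beta$ is a
$\bar\partial$-closed $(0,1)$-form with values in $L^\ell$, then
$\bar\partial v=\beta$ has a solution with
\[
\int_M|v|^2e^{-\phi}\dd\nu\leq\int_M|\beta|^2_\Theta e^{-\phi}\dd\nu,
\]
provided the right-hand side is finite.
\end{theorem}

The holomorphic isometries preserving $f$ form a compact Lie group,
because $f$ is proper. Let $T$ be a maximal torus of this group and $\ft$
its Lie algebra. The element $\xi$ is central, so $\xi\in\ft$. A
\emph{fixed point} will always be a fixed point of $T$, and $\eta\in\ft$
is \emph{generic} if its flow is dense in $T$.

If $\mathrm d\nu$ has density $h$ in holomorphic coordinates, the weighted
divergence of a holomorphic field $W^j\partial_j$ is
$\partial_jW^j+W^j\partial_j\log h$. Applying $\bar\partial$ and using
$\omega=-\ddb\log h$ gives, for every real holomorphic field $X$,
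\begin{equation}\label{eq:potential}
X=-\nabla\divf X+J\nabla\divf(JX).
\end{equation}
Hence each $\eta\in\ft$ equals $J\nabla\mu_\eta$, where
$\mu_\eta=\divf(J\eta)$. This defines a moment map $\mu:M\to\ft^*$, which
is proper since $\mu_\xi=f-m$.

At a fixed point $q$, the \emph{weights}
$\alpha_1,\dots,\alpha_m\in\ft^*$ are defined by requiring that the
complex-linear map $2\nabla^2\mu_\eta(q)$ have eigenvalues
$\langle\alpha_j,\eta\rangle$. Up to the factor $2$, they are the
weights of the isotropy representation. With
$a_j(q)=\langle\alpha_j,\xi\rangle$ we have
\begin{equation}\label{eq:sum}
\mu_\eta(q)=-\sum_j\langle\alpha_j,\eta\rangle,\qquad
f(q)=m-\sum_ja_j(q).
\end{equation}
The convexity theorem for proper moment maps \cite[Theorem~4.1]{HNP}
shows that $\mu(M)$ lies in its local cone at $q$:
\begin{equation}\label{eq:cone}
\mu(M)\subset\mu(q)+\sum_j\R_{\geq0}\,\alpha_j .
\end{equation}

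The function $f$ is Morse--Bott, and each component of its critical set
is a compact $T$-invariant complex submanifold. Minimizing $\mu_{\eta_0}$
on it, with $\eta_0$ generic, produces a fixed point. Let $p$ be a fixed
point obtained in this way in the minimum set $Z$ of $f$. Then
$0\leq a_j(p)\leq m$ and $f(p)\leq m$. The open cone
\[
\mathcal C=\{\eta\in\ft:\ \langle\alpha,\eta\rangle>0
\text{ for every nonzero weight $\alpha$ at }p\}
\]
contains $\xi+t\eta_0$ for small $t>0$. If $\eta\in\mathcal C$, then
$\eta-t\xi\in\mathcal C$ for small $t>0$, so $\mu_\eta-tf$ is bounded
below by \eqref{eq:cone}.

Finally, suppose that $\eta\in\ft$ has compact zero set and that
$\mu_\eta-tf$ is bounded below for some $t>0$. The Duistermaat--Heckman
formula reads
\begin{equation}\label{eq:DH}
\mathcal W(\eta):=\frac1{(4\pi)^m}\int_Me^{-\mu_\eta}\dd v
=\sum_Fe^{-\mu_\eta(F)}\int_F\frac{e^{c_1(L)}}{\prod_j(b_j+x_j)} .
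\end{equation}
Here $F$ runs over the components of the zero set of $\eta$, the $b_j$
are the nonzero eigenvalues of $2\nabla^2\mu_\eta$ along $F$, and the
$x_j$ are the corresponding Chern roots of the normal bundle. For
noncompact $M$, apply localization \cite{AB} to the compactly supported
equivariantly closed forms $\chi(\mu_\eta-\omega/2\pi)$, with
$\chi\in C_c^\infty(\R)$, and let $\chi(t)\to e^{-t}$ using
\eqref{eq:volume}; compare \cite[Appendix~A]{CDS}.

\section{Estimates for anticanonical sections}

An \emph{eigensection} is a nonzero holomorphic section $s$ of $L^\ell$,
$\ell\geq1$, which spans a $T$-invariant line. Then
$\mathcal L_Vs=\frac b2s$ for some real $b$, and we call $w=b+\ell m$ the
\emph{height} of $s$. Heights add under products. By \eqref{eq:flow},
\begin{equation}\label{eq:height}
V|s|^2=(w-\ell f)|s|^2 .
\end{equation}
So $|s|$ is nonincreasing along the flow outside a compact set, and is
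therefore bounded.

Near a fixed point $q$, take holomorphic coordinates $z_1,\dots,z_m$ in
which $T$ acts diagonally, and trivialize $L$ by
$\partial_1\wedge\dots\wedge\partial_m$. Every monomial $z^\beta$ in the
Taylor series of $s$ then satisfies
\begin{equation}\label{eq:monomial}
w=\ell f(q)+\sum_ja_j(q)\beta_j .
\end{equation}
Taking $q=p$ shows that $w\geq0$.

\begin{lemma}\label{lem:jets}
Let $\ell\geq\ell_1:=(m+1)\ell_0$ and let $q$ be a fixed point. There are
eigensections $s_0,\dots,s_m$ of $L^\ell$ whose $1$-jets at $q$ are
$1,z_1,\dots,z_m$. Their heights are $\ell f(q)$ and $\ell f(q)+a_j(q)$.
\end{lemma}

\begin{proof}
The map given by $\pi$ and a generating set of sections of $L^{\ell_0}$
is finite, because $L$ is $\pi$-ample. Hence $q$ is an isolated common
zero of finitely many sections $\sigma_j$ of $L^{\ell_0}$. Let $s'$ be
one of the local sections $1,z_1,\dots,z_m$, multiplied by a cutoff
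function supported near $q$. Apply Theorem~\ref{thm:L2} with
\[
\beta=\bar\partial s',\qquad \Theta=\omega,\qquad
\phi=(m+1)\log\sum_j|\sigma_j|^2 .
\]
Near $q$ the solution $v$ is holomorphic and $|v|^2|z|^{-2m-2}$ is
integrable, so its $1$-jet at $q$ vanishes. Thus $s'-v$ is holomorphic
with the required jet. Averaging over $T$ against the character of this
jet gives an eigensection, whose height is given by \eqref{eq:monomial}.
\end{proof}

\begin{lemma}\label{lem:Lp}
If $s$ is an eigensection of $L^\ell$ of height $w$ and $2\leq n<\infty$,
then
\[
\|s\|_n+\|\nabla s\|_n\leq C(m,\ell,w,n)\|s\|_2 .
\]
\end{lemma}

\begin{proof}
Since $s$ is holomorphic, $\Delta s=-\frac12\ell ms$. Since moreover
$\xi|s|^2=0$, \eqref{eq:height} gives $\nabla_Vs=\frac12(w-\ell f)s$.
Hence
\[
\Delta_fs=Ps,\qquad P=\tfrac12(\ell f-\ell m-w).
\]
As $P$ is bounded below, integration against a cutoff shows that
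$\nabla s\in L^2(\nu)$. The curvature $F=-\sqrt{-1}\,\ell\omega$ of
$L^\ell$ is parallel. Commuting derivatives in a real orthonormal frame
and using \eqref{eq:soliton}, we get
\[
\Delta_f\nabla_js=\nabla_j(Ps)+\tfrac12\nabla_js
+2F_{ij}\nabla_is-f_iF_{ij}s .
\]
Let $u=(|s|^2+|\nabla s|^2)^{1/2}$. Kato's inequality and
$|\nabla f|\leq\sqrt f$ give, in the weak sense,
\[
\Delta_fu\geq\bigl(P-C(1+\sqrt f)\bigr)u\geq-C'u,
\qquad C'=C'(m,\ell,w).
\]
So $e^{-C't}u-e^{t\Delta_f}u$ is an $L^2$ subsolution of the weighted heat
equation with zero initial data, and $u\leq e^{C't}e^{t\Delta_f}u$. Because
$\Ric+\nabla^2f=\frac12g$, the operator $e^{t\Delta_f}$ is a contraction
from $L^2(\nu)$ to $L^n(\nu)$ when $e^t\geq n-1$ \cite{BE}. Therefore
$\|u\|_n\leq C\|u\|_2$. Finally,
$\|\nabla s\|_2^2=-\int P|s|^2\dd\nu\leq\frac12(\ell m+w)\|s\|_2^2$.
\end{proof}

The next lemma is an analogue of the bound $\alpha\geq1/(m+1)$ for the
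alpha invariant of a K-semistable Fano variety \cite{FO}.

\begin{lemma}\label{lem:order}
An eigensection of $L^\ell$ of height $w$ vanishes to order at most
$m\bigl(w+(m+1)\ell\bigr)$ at every point of $M$.
\end{lemma}

\begin{proof}
Let $0<\gamma<(w+(m+1)\ell)^{-1}$ and $t>0$, and put
$\psi=\gamma\log(|s|^2+t)$. This function is smooth, bounded and
$T$-invariant. Where $s\neq0$,
\[
\ddb\log|s|^2=-\ell\omega,\qquad
\Delta_f\log|s|^2=\ell f-\ell m-w .
\]
Hence $\ddb\psi\geq-\gamma\ell\omega$ and
$\Delta_f\psi\geq-\gamma(\ell m+w)$ on $M$. Integrating the second
inequality against $e^\psi$, with a cutoff, gives
\[
\int_M|\nabla\psi|^2e^\psi\dd\nu\leq\gamma(\ell m+w)\int_Me^\psi\dd\nu .
\]
Apply Theorem~\ref{thm:L2} to the trivial bundle, with $\phi=\psi$,
$\Theta=(1-\gamma\ell)\omega$ and $\beta=\bar\partial e^\psi$. It gives a
function $v$ such that $e^\psi-v$ is holomorphic and
\[
\int_M|v|^2e^{-\psi}\dd\nu\leq\kappa\int_Me^\psi\dd\nu,\qquad
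\kappa=\frac{\gamma(\ell m+w)}{1-\gamma\ell}<1 .
\]
After averaging, $v$ is $T$-invariant. Then $e^\psi-v$ is constant along
the flow of $V$, so its modulus attains a maximum on $\{f\leq t_*\}$, and
it is a constant $b$. Consequently
\[
\kappa\int_Me^\psi\dd\nu\geq\int_M|e^\psi-b|^2e^{-\psi}\dd\nu
\geq\int_Me^\psi\dd\nu-\Bigl(\int_Me^{-\psi}\dd\nu\Bigr)^{-1}.
\]
Thus $\int e^\psi\dd\nu\int e^{-\psi}\dd\nu\leq(1-\kappa)^{-1}$. Letting
$t\to0$, we see that $|s|^{-2\gamma}$ is integrable. So every vanishing
order of $s$ is less than $m/\gamma$.
\end{proof}

Let $H(\ell,w)$ be the span of the eigensections of $L^\ell$ of height at
most $w$. Averaging against a character of $T$ does not lower the
vanishing order at a fixed point. So, at fixed points, the bound of
Lemma~\ref{lem:order} holds for every nonzero element of $H(\ell,w)$.
Counting Taylor coefficients at $p$ gives
\begin{equation}\label{eq:dimension}
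\dim H(\ell,w)\leq C(m)(\ell+w)^m .
\end{equation}

\section{A finiteness statement}

We need a Matsushima-type lemma. Theorems of this kind for shrinkers,
without curvature assumptions, are due to Conlon--Deruelle \cite{CD} and
Esparza--Zhang \cite{EZ}. The case needed here has a short proof.

\begin{lemma}\label{lem:matsushima}
Every $T$-invariant real holomorphic vector field on $M$ lies in
$\ft+J\ft$. Moreover, $\mu_\eta\in L^2(\nu)$ and
$\int_M\mu_\eta\dd\nu=0$ for every $\eta\in\ft$.
\end{lemma}

\begin{proof}
Let $X$ be such a field. It commutes with $V$, so \eqref{eq:flow} gives
\[
|X|^2\circ\Phi_\tau=(\Phi_\tau^*g)(X,X)\leq(m+\Delta\varphi_\tau)|X|^2 .
\]
Since $Vf\leq f$, we have $|\varphi_\tau|\leq Ce^\tau$ on compact sets for
$\tau\geq0$. Integrating the positive function $m+\Delta\varphi_\tau$
against a fixed cutoff, we find
$\int_D|X|^2\circ\Phi_\tau\dd\nu\leq Ce^\tau$. By \eqref{eq:tail},
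$X\in L^2(\nu)$.

By \eqref{eq:potential}, $X=\nabla u_1+J\nabla u_2$, where
$u_1=-\divf X$ and $u_2=\divf JX$ are $T$-invariant. The fields
$W_j=J\nabla u_j$ are divergence free and tangent to the level sets of
$f$. Applying $\divf$ to $X$ and $JX$ therefore gives
$\Delta_fu_j=-u_j$. Also, $\langle\nabla u_1,W_2\rangle$ integrates to
zero against every compactly supported function of $f$. Hence
$\nabla u_j\in L^2(\nu)$. Testing $\Delta_fu_j=-u_j$ with $u_j$ times a
squared cutoff then gives $u_j\in L^2(\nu)$.

By \eqref{eq:soliton},
$\Delta_fW_j=J(\nabla\Delta_fu_j+\frac12\nabla u_j)=-\frac12W_j$, and so
\[
\divf(\mathcal L_{W_j}g)=\Delta_fW_j+\nabla\divf W_j+\tfrac12W_j=0 .
\]
Pairing this with $W_j$ times a squared cutoff shows that
$\mathcal L_{W_j}g=0$. Thus $W_j$ is a Hamiltonian Killing field which
preserves $f$ and commutes with $T$. By maximality $W_j\in\ft$, and
$X=W_2-JW_1$.

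For $X=\eta\in\ft$ we have $u_2=\mu_\eta=\divf(J\eta)$. Both $\mu_\eta$
and $J\eta$ are in $L^2(\nu)$, so $\mu_\eta$ has mean zero.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $M$ range over all K\"ahler--Ricci shrinkers of complex dimension
$m$, and $q$ over their fixed points. Then only finitely many measures
$f_*(\mathrm dv)$ on $\R$ and finitely many numbers $a_j(q)$ occur. In
particular, the critical values of $f$ and the integrals
$\int_Me^{-f}\dd v$ lie in finite sets depending only on $m$.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $m$.

\smallskip
\emph{Step 1: the numbers $a_j(q)$ are bounded.}
Let $s_0,\dots,s_m$ be the sections of $L^{\ell_1}$ given by
Lemma~\ref{lem:jets} at $p$. Their heights lie in $[0,w_1]$, where
$w_1=(\ell_1+1)m$. The quotients $s_j/s_0$ are local coordinates at $p$.
So the monomials of degree $n$ in $s_0,\dots,s_m$ span a subspace
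$U_n\subset H(n\ell_1,nw_1)$ of dimension at least $n^m/m!$.

Following Okounkov \cite{Okounkov}, let $B\subset\mathbb Z^m$ be the set
of lowest exponents, in the graded lexicographic order, of the Taylor
series at $q$ of the nonzero elements of $U_n$. Then $\#B=\dim U_n$, and
$B\subset[0,Cn]^m$ by Lemma~\ref{lem:order}. An affine hyperplane
contains at most $(Cn+1)^{m-1}$ lattice points of this cube. So we can
fix $n=n(m)$ such that $B$ affinely spans $\R^m$. Each $\beta\in B$ occurs
in the Taylor series of one of the monomials, so \eqref{eq:monomial}
gives
\[
\Bigl|\sum_ja_j(q)(\beta_j-\beta_j')\Bigr|\leq nw_1
\qquad\text{for }\beta,\beta'\in B .
\]
By Cramer's rule $|a_j(q)|\leq C$, and then $f(q)\leq C$ by
\eqref{eq:sum}.

\smallskip
\emph{Step 2: an immersion of bounded degree.}
By Step~1 there is $w_0=w_0(m)$ such that $H=H(\ell_1,w_0)$ contains the
sections of Lemma~\ref{lem:jets} for all fixed points. The set where $H$
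fails to generate $1$-jets is closed. It is invariant under the local
flow of $\nabla\mu_\eta$ for each $\eta\in\ft$, because eigensections are
eigenvectors of $\mathcal L_{J\eta}$. If it were nonempty, then for generic
$\eta\in\mathcal C$ the proper function $\mu_\eta$ would attain a minimum
on it, necessarily at a fixed point. This is impossible.

A basis of $H$ consisting of eigensections thus defines an equivariant
immersion $\iota:M\to\mathbb P^{n_0}$, and $n_0\leq C$ by
\eqref{eq:dimension}. Let $\widehat M$ be the Zariski closure of
$\iota(M)$. It is irreducible and lies in no hyperplane. The degree $n$
part of its homogeneous coordinate ring embeds in $H(n\ell_1,nw_0)$. By
\eqref{eq:dimension}, $\dim\widehat M=m$ and $\deg\widehat M\leq C$.

\smallskip
\emph{Step 3: finitely many tori and weights.}
Let $S$ be the identity component of the stabilizer of $\widehat M$ in
the diagonal torus $(\C^*)^{n_0}$. The stabilizer of $\widehat M$ is that
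of its Chow point. It is therefore the common kernel of the ratios of the
characters occurring in the Chow form. As $n_0$ and $\deg\widehat M$ are
bounded, only finitely many subtori $S$ occur.

The map $T\to S$ is injective, since an isometry which fixes $p$ and acts
trivially on $T_pM$ is the identity. Conversely, a nonzero element of the
Lie algebra of $S$ is a vector field tangent to $\widehat M$ which does
not vanish identically on it. It lifts through the immersion $\iota$ to a
$T$-invariant holomorphic field on $M$. By Lemma~\ref{lem:matsushima},
$\dim_\C S\leq\dim T$. So $T$ is the maximal compact subgroup of $S$.

The isotropy representation at a fixed point embeds in a tangent space of
$\mathbb P^{n_0}$, so its characters are ratios of coordinate characters.
We may therefore divide the shrinkers into finitely many classes such that,
within a class, the torus $T$ and the weights at $p$ are the same, and the
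weights at all fixed points lie in one finite set $\Omega\subset\ft^*$.
The set $\Omega$ is rational in suitable linear coordinates. Fix one
class.

\smallskip
\emph{Step 4: finitely many measures $\mu_*(\mathrm dv)$.}
Let $\mathcal U\subset\mathcal C$ be the nonempty open set on which every
nonzero weight at $p$ exceeds $m$. For $\eta\in\mathcal U$,
\eqref{eq:cone} and $0\leq a_j(p)\leq m$ give
$\mu_\eta-\mu_\xi\geq\mu_\eta(p)-\mu_\xi(p)\geq\mu_\eta(p)$. By
\eqref{eq:volume},
\begin{equation}\label{eq:Wbound}
0<\mathcal W(\eta)\leq Ce^{-\mu_\eta(p)},
\end{equation}
and by \eqref{eq:sum} the right-hand side is the same throughout the
class.

By \eqref{eq:DH} and \eqref{eq:sum}, on the generic elements of
$\mathcal U$ the function $m!\,\mathcal W$ is an integer combination of the
finitely many functions
\[
\frac{e^{\langle\alpha_1+\dots+\alpha_m,\eta\rangle}}
{\langle\gamma_1,\eta\rangle\cdots\langle\gamma_r,\eta\rangle},
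\qquad \alpha_j\in\Omega,\quad \gamma_j\in\Omega\setminus\{0\},\quad
0\leq r\leq m .
\]
Distinct exponentials are linearly independent over the field of rational
functions, and $\Omega$ is rational. So the real linear relations among
these functions are spanned by rational ones, and the functions generate
a lattice in their real span. Evaluation at finitely many generic points
of $\mathcal U$ defines a norm on that span. By \eqref{eq:Wbound}, only
finitely many functions $\mathcal W|_{\mathcal U}$ occur. Each determines
$\mu_*(\mathrm dv)$, by uniqueness of the Laplace transform.

\smallskip
\emph{Step 5: this measure determines $\xi$.}
We argue as in Tian--Zhu \cite{TZ}. By Lemma~\ref{lem:matsushima}, the
measure $e^{-\langle x,\xi\rangle}\mu_*(\mathrm dv)$ on $\ft^*$ has
barycenter $0$. If $\xi'\in\ft$ has the same property, then
\[
\int_{\ft^*}\langle x,\xi-\xi'\rangle
\bigl(e^{-\langle x,\xi'\rangle}-e^{-\langle x,\xi\rangle}\bigr)
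\,\mu_*(\mathrm dv)=0 .
\]
The integrand is nonnegative, so $\mu_{\xi-\xi'}\equiv0$ and $\xi'=\xi$.
Thus only finitely many $\xi$ occur. Since $f=\mu_\xi+m$ and
$a_j(q)\in\langle\Omega,\xi\rangle$, the proposition follows. For the
critical values, use \eqref{eq:sum} and recall that each of them is
attained at a fixed point.
\end{proof}

\section{An integral criterion}

We first isolate the configuration to which Theorem~\ref{thm:integral}
will be reduced.

\begin{proposition}\label{prop:bundle}
Let $M$ be a K\"ahler--Ricci shrinker such that $c=\min f$ is the only
critical value of $f$. Suppose that $d\geq1$ of the numbers $a_j(p)$ are
equal to $1$, that the others vanish, and that
$f_*(\mathrm dv)=b\,(t-c)_+^{d-1}\mathrm dt$ for some $b>0$. Then $M$ is
rigid.
\end{proposition}

\begin{proof}
Every backward orbit of $V$ converges to a point of $Z$. The basins of
the components of $Z$ are open and disjoint, so $Z$ is connected, of
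complex dimension $k=m-d$.

The time $4\pi$ map of $\xi$ fixes $p$ and has identity differential
there, so it is the identity. Thus $V$ and $\xi$ generate a holomorphic
$\C^*$-action. Near each point of $Z$ there are coordinates
$(u,z)\in\C^k\times\C^d$ in which it is $(u,z)\mapsto(u,\zeta z)$. By
homogeneity, a transition between two such charts has the form
$(u,z)\mapsto(u'(u),G(u)z)$ with $G(u)$ linear. So a neighborhood of $Z$
is equivariantly biholomorphic to a neighborhood of the zero section in
the normal bundle $E$ of $Z$. The flow extends this to a biholomorphism
$M\cong E$.

We claim that $E$ is trivial, and may assume $k\geq1$. The set
$\pi^{-1}(o)$ is compact and $\C^*$-invariant, so it equals $Z$. By
Theorem~\ref{thm:SZ}, $Z$ is thus the common zero set of finitely many
functions which are homogeneous of positive degree along the fibers.
Suitable powers of them generate a positive power of $\mathcal O(1)$ on the
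bundle of lines in $E$. Hence $E^*$ is nef. For $t>0$, \eqref{eq:DH} with
$\eta=t\xi$ and the hypothesis on $f_*(\mathrm dv)$ give
\[
\int_Z\frac{e^{c_1(L)}}{\prod_{j=1}^d(t+x_j)}=b't^{-d}
\]
for a constant $b'$. The coefficient of $t^{-d-1}$ shows that
$\int_Zc_1(E)c_1(L)^{k-1}=0$. As $\det E^*$ is nef and $L|_Z$ is ample,
$\det E$ is numerically trivial. By Demailly--Peternell--Schneider
\cite[Theorem~1.18]{DPS}, a nef bundle with numerically trivial
determinant on a compact K\"ahler manifold has a filtration by subbundles
with unitary flat quotients. On the other hand,
$c_1(Z)=c_1(L)|_Z-c_1(E)$ is positive. So $Z$ is Fano, hence simply
connected with $H^1(Z,\mathcal O)=0$. The quotients are therefore trivial
and the extensions split, which proves the claim.

Let $z_1,\dots,z_d$ be the fiber coordinates on $M\cong Z\times\C^d$, and
let $u$ be the real or imaginary part of one of them. Then $\Delta u=0$
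and $Vu=\frac12u$, so $\Delta_fu=-\frac12u$. By \eqref{eq:tail},
$u\in L^2(\nu)$, and hence $\nabla u\in L^2(\nu)$. The Bochner formula
gives
\[
\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2,
\]
and integration against a cutoff gives $\nabla^2u=0$. We obtain $2d$
independent parallel gradient fields spanning a $J$-invariant
distribution. So $M$ splits holomorphically and isometrically as
$Z\times\C^d$. Since $\nabla^2f$ vanishes on $TZ$, \eqref{eq:soliton}
gives $\Ric_{g_Z}=\frac12g_Z$.
\end{proof}

Suppose now that Theorem~\ref{thm:integral} fails. Then there are
nonrigid shrinkers $M_i$ of complex dimension $m$ and constants $c_i$
with $\int_{M_i}|R-c_i|\dd\nu\to0$. We omit the index $i$ from objects on
$M_i$. The potential is nonconstant, as $M_i$ is not rigid. Since
$0\leq\int R\dd\nu\leq\int f\dd\nu=m$, we may assume $c_i\to c$. By
Proposition~\ref{prop:finite} we may also assume that $f_*(\mathrm dv)$, the
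set of critical values of $f$ and the numbers $a_j(p)$ do not depend on
$i$. Because $|R-c|\leq f+c$, interpolation gives
\begin{equation}\label{eq:small}
\bigl\||\nabla f|^2-(f-c)\bigr\|_2=\|R-c\|_2\longrightarrow0 .
\end{equation}
The next three lemmas concern this sequence.

\begin{lemma}\label{lem:gamma}
The number $d=m-c$ is positive, and
$f_*(\mathrm dv)=b\,(t-c)_+^{d-1}\mathrm dt$ for some $b>0$. In particular,
$\min f=c$.
\end{lemma}

\begin{proof}
Let $\sigma=f_*\nu$. For $h\in C_c^\infty(\R)$, integrate $\divf(h(f)V)$
and let $i\to\infty$. By \eqref{eq:small},
\[
\int_\R\bigl(h'(t)(t-c)+h(t)(m-t)\bigr)\dd\sigma=0 .
\]
So $((t-c)\sigma)'=(m-t)\sigma$, and on each side of $c$ the measure
$\sigma$ is a multiple of $|t-c|^{d-1}e^{-t}\mathrm dt$. The multiple on
the left is zero because $f\geq0$. There is no atom at $c$, because the
critical set of $f$ has measure zero. As $\sigma$ is a probability
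measure, $d>0$.
\end{proof}

\begin{lemma}\label{lem:critical}
The only critical value of $f$ is $c$.
\end{lemma}

\begin{proof}
Suppose that $t_1>c$ is a critical value, and let $q\in M_i$ be a fixed
point with $f(q)=t_1$. Choose $\theta>0$ so that $t_\pm=t_1\pm\theta$ are
regular values and $t_->c$. Define the one-sided Kempf--Ness functions
\begin{align*}
\psi_+&=-\int_0^\infty(t_+-f\circ\Phi_\tau)_+\dd\tau
=\inf_{\tau>0}\bigl(\varphi_\tau+(m-t_+)\tau\bigr),\\
\psi_-&=-\int_{-\infty}^0(f\circ\Phi_\tau-t_-)_+\dd\tau
=\inf_{\tau<0}\bigl(\varphi_\tau+(m-t_-)\tau\bigr),
\end{align*}
and set $\psi=\max\{\psi_+,\psi_-\}$. Then $\psi\leq0$, and $\psi=0$
outside $\{t_-<f<t_+\}$.

\smallskip
\emph{Step 1: $\psi:M_i\to[-\infty,0]$ is continuous and
$\ddb\psi\geq-\omega$.}
The function $\psi_+$ is finite and continuous on the open set of points
whose forward orbit enters $\{f>t_+\}$. Along any other forward orbit $f$
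tends to a critical value less than $t_+$, so $\psi_+=-\infty$ there. As
$\psi_+$ is upper semicontinuous, it is continuous. The same holds for
$\psi_-$.

The fields $V$ and $\xi$ generate a holomorphic action
$M_i\times\C\to M_i$. Its Jacobian determinant in the first variable is
holomorphic in $(x,\zeta)$ and nowhere zero. So the first identity in
\eqref{eq:flow} shows that the action pulls $\omega$ back to
$\omega+\ddb\varphi_{\operatorname{Re}\zeta}(x)$. This form is therefore
semipositive on $M_i\times\C$. Kiselman's minimum principle
\cite{Kiselman} says that the infimum over a half-plane
$\pm\operatorname{Re}\zeta>0$ of a plurisubharmonic function independent
of $\operatorname{Im}\zeta$ is plurisubharmonic in $x$. Hence
$\ddb\psi_\pm\geq-\omega$, and the same is true of $\psi$.

\smallskip
\emph{Step 2: $\psi$ has a pole of definite strength at $q$.}
Let $r$ be the distance from $q$. By Proposition~\ref{prop:finite} there
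is $A=A(m)$ such that $|V|\leq Ar$ and $|f-t_1|\leq\theta/2$ on some ball
about $q$, whose radius may depend on $i$. An orbit starting at distance
$r$ from $q$ remains in this ball for $|\tau|\leq A^{-1}\log(1/r)-O(1)$.
Thus $\psi\leq\frac\theta{2A}\log r+O(1)$. With $\Lambda=4mA/\theta$,
which is independent of $i$, we get
\begin{equation}\label{eq:pole}
\Lambda\psi\leq2m\log r+O(1)\qquad\text{near }q .
\end{equation}
The bounded term may depend on $i$; its size will not matter.

\smallskip
\emph{Step 3: $\psi$ is bounded outside a set of small measure.}
Put
\[
\tau_0=\frac{1+2\theta}{t_--c},\qquad K=2\theta\tau_0,\qquad
\Sigma=\{\psi\leq-K\}.
\]
If $x\in\Sigma$, then $t_-<f(x)<t_+$ and $\psi_+(x)\leq-K$. So
$t_-\leq f(\Phi_\tau x)\leq t_+$ for $0\leq\tau\leq\tau_0$. Since
$R=f-Vf$,
\[
\int_0^{\tau_0}(R-c)(\Phi_\tau x)\dd\tau\geq\tau_0(t_--c)-2\theta=1 .
\]
Also $\varphi_\tau(x)\leq\tau_0t_+$ for these $\tau$. Integrating over
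$\Sigma$ and using \eqref{eq:flow}, we obtain
\begin{equation}\label{eq:Sigma}
\nu(\Sigma)\leq\tau_0e^{\tau_0t_+}\int_{M_i}|R-c|\dd\nu\longrightarrow0 .
\end{equation}

\smallskip
\emph{Step 4: a contradiction.}
Richberg's theorem \cite[Theorem~I.5.21]{DemBook} gives a smooth function
$\widetilde\psi$ on the open set $\{\psi>-\infty\}$ with
$\psi\leq\widetilde\psi\leq\psi+1$ and $\ddb\widetilde\psi\geq-2\omega$.
Extend it by $-\infty$. The extension is upper semicontinuous, and the
sub-mean inequality is trivial where it equals $-\infty$. So
$\ddb\widetilde\psi\geq-2\omega$ on $M_i$.

Fix a smooth function $\chi:\R\to[0,1]$ which equals $0$ on
$(-\infty,-K-1]$ and $1$ on $[-K,\infty)$. Let $\kappa$ vanish near
$-\infty$ and satisfy $\kappa''=(\chi')^2$, and let $B=\sup\kappa'$. The
functions $u=\chi(\widetilde\psi)$ and $\kappa(\widetilde\psi)$ are smooth
on $M_i$, and
\[
\Theta:=(2B+1)\omega+\ddb\kappa(\widetilde\psi)
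\geq\omega+\sqrt{-1}\,\partial u\wedge\bar\partial u .
\]
Thus $\Theta$ is a K\"ahler form and $|\bar\partial u|_\Theta\leq1$.
Moreover $u=1$ outside $\Sigma$ and $u=0$ near $q$. Fix an integer
$\ell\geq\max\{\ell_1,2\Lambda+2B\}$. The weight
$\phi=\Lambda\widetilde\psi+\kappa(\widetilde\psi)$ satisfies
\[
(\ell+1)\omega+\ddb\phi\geq\Theta,\qquad \phi\leq\Lambda+\kappa(1),
\]
and $\phi\geq-\Lambda(K+1)$ wherever $\bar\partial u\neq0$.

In the Hilbert space of holomorphic $L^2(\nu)$ sections of $L^\ell$, those
vanishing at $q$ form a closed $T$-invariant hyperplane, by
Lemma~\ref{lem:jets}. Let $s$ be a unit vector orthogonal to it. Then $s$
is an eigensection with $s(q)\neq0$, so its height is $\ell t_1$. By
Lemma~\ref{lem:Lp} and \eqref{eq:Sigma},
\[
e_i:=\int_\Sigma|s|^2\dd\nu\leq\|s\|_4^2\,\nu(\Sigma)^{1/2}\longrightarrow0 .
\]
Theorem~\ref{thm:L2} gives a solution of $\bar\partial v=s\,\bar\partial u$
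with
\[
\|v\|_2^2\leq C\int_{M_i}|v|^2e^{-\phi}\dd\nu\leq C'e_i,
\]
where $C$ and $C'$ do not depend on $i$. The section $v$ is holomorphic
near $q$, and \eqref{eq:pole} forces $v(q)=0$. So $us-v$ is a holomorphic
$L^2$ section vanishing at $q$, and it is orthogonal to $s$. Hence
\[
1-e_i\leq\int_{M_i}u|s|^2\dd\nu=\int_{M_i}\langle v,s\rangle\dd\nu
\leq\sqrt{C'e_i},
\]
which is false for large $i$.
\end{proof}

\begin{lemma}\label{lem:eigenvalue}
Every nonzero $a_j(p)$ is at least $1$.
\end{lemma}

\begin{proof}
Let $a=a_j(p)>0$, $\ell=\ell_1$ and $y=f-c\geq0$. By Lemma~\ref{lem:jets}
there is an eigensection $s$ of $L^\ell$ on $M_i$ of height $\ell c+a$. We
normalize it by $\|s\|_2=1$. Then \eqref{eq:height} gives
\begin{equation}\label{eq:radial}
V|s|^2=(a-\ell y)|s|^2,\qquad
|a-\ell y|\,|s|\leq2|\nabla s|\,|\nabla f| .
\end{equation}
Fix an integer $n\geq1$, and let $\sigma_i=y_*(|s|^{2n}\nu)$, a measure on
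$[0,\infty)$ of mass at least $1$. By Lemma~\ref{lem:Lp} and the
Cauchy--Schwarz inequality, the masses and first moments of the
$\sigma_i$ are bounded. So a subsequence converges, against bounded
continuous functions, to a nonzero finite measure $\sigma_\infty$. In the
same way, \eqref{eq:small} gives
\begin{equation}\label{eq:replace}
\int_{M_i}\bigl||\nabla f|^2-y\bigr|\,|s|^{2n}\dd\nu\longrightarrow0 .
\end{equation}

Let $h(y)=\min\{1,|a-\ell y|^{2n}\}$ and $t>0$. By \eqref{eq:radial} and
Lemma~\ref{lem:Lp},
\[
\int_{M_i}\frac{h(y)\,|s|^{2n}}{(|\nabla f|^2+t)^n}\dd\nu
\leq4^n\|\nabla s\|_{2n}^{2n}\leq C,
\]
with $C$ independent of $i$ and $t$. The function $x\mapsto(x+t)^{-n}$ is
Lipschitz on $[0,\infty)$, so \eqref{eq:replace} yields
$\int h(y)(y+t)^{-n}\dd\sigma_\infty\leq C$. As $h(0)>0$, letting $t\to0$
shows that $\sigma_\infty$ has no atom at $0$ and
\begin{equation}\label{eq:negative}
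\int y^{-n}\dd\sigma_\infty<\infty .
\end{equation}

Next integrate $\divf\bigl((y+t)^{-n}|s|^{2n}V\bigr)$ over $M_i$ and let
$i\to\infty$. Using $\divf V=d-y$, \eqref{eq:radial} and
\eqref{eq:replace}, we find
\[
\int\Bigl(d+na-\frac{ny}{y+t}-(1+n\ell)y\Bigr)
\frac{\mathrm d\sigma_\infty}{(y+t)^n}=0 .
\]
By \eqref{eq:negative} we may let $t\to0$, and we get
\[
(d+na-n)\int y^{-n}\dd\sigma_\infty
=(1+n\ell)\int y^{1-n}\dd\sigma_\infty>0 .
\]
Therefore $a>1-d/n$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Consider the sequence above. By Lemma~\ref{lem:critical}, $c=\min f$ is
the only critical value, so $Z$ is connected, as in the proof of
Proposition~\ref{prop:bundle}. Since $f$ is Morse--Bott,
$\operatorname{Vol}\{f\leq c+t\}$ is comparable to
$t^{\operatorname{codim}_\C Z}$ as $t\to0$. Lemma~\ref{lem:gamma} then
gives $\operatorname{codim}_\C Z=d$, so exactly $d$ of the numbers
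$a_j(p)$ are nonzero. Their sum is $m-c=d$ by \eqref{eq:sum}, and each is
at least $1$ by Lemma~\ref{lem:eigenvalue}. So they all equal $1$. By
Proposition~\ref{prop:bundle}, $M_i$ is rigid, a contradiction.
\end{proof}

\section{Rigidity under scalar curvature pinching}

We use the compactness theorem of Li--Li--Wang
\cite[Theorems~1.1 and 1.2(c)]{LLW}, see also \cite{HLW}, in the
following form. Let $(M_i,g_i,f_i)$ be normalized shrinkers of a fixed
real dimension at least four, with $\int_{M_i}e^{-f_i}\dd v$ bounded away
from zero. After passing to a subsequence, there is a connected, possibly
incomplete, smooth solution $(\mathcal R,g_\infty,f_\infty)$ of
\eqref{eq:soliton} of the same dimension, with two properties. First, a
neighborhood of each compact set $K\subset\mathcal R$ embeds in $M_i$ for
large $i$, in such a way that $(g_i,f_i)\to(g_\infty,f_\infty)$ smoothly.
Second,
\[
\int_{\mathcal R}e^{-f_\infty}\dd v=\lim_{i\to\infty}\int_{M_i}e^{-f_i}\dd v .
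\]

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $m=1$ the only shrinkers are the round sphere and the flat plane, so
let $m\geq2$. If the theorem fails, there are nonrigid shrinkers $M_i$ and
constants $c_i$ such that
\[
\nu(G_i)\geq\delta,\qquad G_i=\{x\in M_i:\ |R(x)-c_i|\leq1/i\}.
\]
By Proposition~\ref{prop:finite}, or by \cite[Theorem~0.1]{Zhang}, the
compactness theorem applies. Let $\nu_\infty$ be the normalized weighted
measure on the limit $\mathcal R$.

Choose a compact set $K\subset\mathcal R$ with $\nu_\infty(K)>1-\delta/2$.
For large $i$, the image of $K$ meets $G_i$ in a set of measure at least
$\delta/2$. The scalar curvatures converge uniformly on $K$. So the $c_i$
are bounded, we may assume $c_i\to c$, and
$\nu_\infty(\{|R_\infty-c|\leq t\})\geq\delta/2$ for every $t>0$. Thus
$R_\infty=c$ on a set of positive measure. Ricci solitons, complete or
not, are real analytic \cite{Kotschwar}, and $\mathcal R$ is connected.
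Hence $R_\infty\equiv c$.

By Proposition~\ref{prop:finite}, the norms $\|R-c\|_2\leq\|f+c\|_2$ on
$M_i$ are bounded. Uniform convergence on $K$ and the Cauchy--Schwarz
inequality outside its image give
\[
\limsup_{i\to\infty}\int_{M_i}|R-c|\dd\nu\leq C\bigl(1-\nu_\infty(K)\bigr)^{1/2}
\]
for every compact $K\subset\mathcal R$. So the integrals tend to zero, and
Theorem~\ref{thm:integral} shows that $M_i$ is rigid for large $i$. This
contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
We may assume $m\geq2$ and $r\leq1$. By \cite[Lemma~2.4]{LLW},
\[
\operatorname{Vol}B(p,r)\geq C(m)^{-1}r^{2m}\int_Me^{-f}\dd v .
\]
Since $f(p)\leq m$ and $|\nabla f|^2\leq f$, we have $f\leq C(m)$ on
$B(p,1)$. So $\nu(B(p,r))\geq\delta(m,r)>0$, and Theorem~\ref{mainthm}
applies with $c=R(p)$.
\end{proof}

\begin{remark}\label{rem:expanders}
The rigidity theorem of \cite{HLOWZ} also covers expanders, but for them
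there is no gap. For $b>0$, consider on the plane
\[
g=\frac{\mathrm dx^2}{u(x)}+u(x)\,\mathrm d\vartheta^2,\qquad
u(x)=\frac xb+\frac{2b-1}{b^2}\bigl(1-e^{-bx}\bigr),\qquad f=-bx,
\]
where $x\geq0$ and $\vartheta\in\R/2\pi\mathbb Z$. These are the familiar
rotationally symmetric expanders; compare \cite{Cao}. The metric is
smooth and complete, because $u(0)=0$, $u'(0)=2$ and $u$ grows linearly.
The equation $u''+bu'=1$ says that $\Ric+\nabla^2f=-\frac12g$. The scalar
curvature is $R=(2b-1)e^{-bx}$, which is nonconstant for $b\neq\frac12$
and tends uniformly to zero as $b\to\frac12$. Products with $\C^{m-1}$
give examples in every dimension.
\end{remark}

\begin{remark}\label{rem:dimension}
The constants in Theorem~\ref{thm:integral}, and in Theorem~\ref{mainthm}
for $\delta<1$, must depend on $m$. For $n\geq2$, consider Koiso's shrinker
\cite{Koiso} on the bundle $\mathbb P(\mathcal O\oplus\mathcal O(1,-1))$
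over $\mathbb P^{n-1}\times\mathbb P^n$, so that $m=2n$. Its potential is
$f=m+b_nx$, where $x\in[-1,1]$ is the moment map of the fiber rotation and
\[
\int_{-1}^1xe^{-b_nx}\rho_n(x)\dd x=0,\qquad
\rho_n(x)=\Bigl(1+\frac xn\Bigr)^{n-1}\Bigl(1-\frac x{n+1}\Bigr)^n .
\]
As $\rho_n\to1$ uniformly, $b_n\to0$. The odd part of $\log\rho_n$ is
$-x/(n(n+1))+O(|x|n^{-3})$. So for large $n$ we have $b_n\neq0$, and the
shrinker is not rigid. However, \eqref{eq:basic} gives
$\int|\nabla f|^2\dd\nu=\int(f-m)^2\dd\nu$, and hence
\[
\int|R-m|\dd\nu\leq|b_n|+b_n^2\longrightarrow0 .
\]
\end{remark}

\begin{remark}\label{rem:weight}
In Theorem~\ref{mainthm} the measure $\nu$ cannot be replaced by the
Riemannian volume, and in Corollary~\ref{cor:ball} the center of the ball
cannot be arbitrary. Indeed, the shrinker of Feldman--Ilmanen--Knopf
\cite{FIK} on the blow-up of $\C^2$ is not rigid, has infinite volume, and
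satisfies $R\to0$ at infinity.
\end{remark}

\end{document}
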